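\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}\newcommand{\sV}{\mathsf V}
\newcommand{\rt}{\tilde r}\newcommand{\jx}{\langle x\rangle}
\newcommand{\id}{\mathrm{id}}\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\underline{#1}}:}
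\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result}{Main result}

\begin{document}
\title{Subsonic phase boundaries in bistable atomic chains\\ with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hamiltonian chains with an analytic double-well potential between nearest neighbors and harmonic forces of Kac type, and construct exact traveling phase boundaries when the interaction range is large. In contrast to earlier results, the potential need not be close to a piecewise quadratic one, and the wave may be so slow that it resonates with any finite number of lattice modes. The waves exist for most speeds and have quasi-periodic tails that obey the radiation condition. Their driving force is nonnegative and exponentially small. The proof combines a positive commutator estimate, a reversible KAM scheme, and the contraction principle.
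\end{abstract}

\noindent Keywords: \emph{phase transitions in lattices, kinetic relations, radiation condition, small divisors}\\
MSC (2020): 37K60, 74N20, 37J40

{\small\tableofcontents}

\section{Introduction}

Chains of particles with non-convex interactions are the basic atomistic model for martensitic phase transitions. In the corresponding continuum theory, the jump conditions do not determine the motion of a subsonic phase boundary, and one has to prescribe a kinetic relation between its speed and the driving force \cite{AK91}. The lattice is conservative, so the macroscopic dissipation must come from short waves emitted by the moving interface. This picture has been worked out for piecewise quadratic potentials, where the Fourier transform applies. We refer to \cite{TV05} for chains with harmonic long-range interactions, to \cite{SCC05,Vai10} for related models, and to \cite{SZ09} for a rigorous existence proof.

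Much less is known for genuinely nonlinear forces. The fronts in \cite{HR10,Her11} are supersonic and do not radiate, and the existence of heteroclinic waves with oscillatory tails beyond the piecewise quadratic case is posed as an open problem in \cite{Her11}. The closest result is \cite{HMSZ13}, which treats near-sonic waves for small and localized perturbations of a bi-quadratic potential; see also \cite{BSZ19} for Frenkel--Kontorova chains. To our knowledge, no subsonic phase boundary has been constructed for a potential like the quartic double well. Nor has one been constructed for anharmonic wells at speeds that excite several modes, where the tails alone pose a small divisor problem \cite{Kri05}. We solve both problems for chains whose harmonic interactions have a long range. Chains with nearest neighbor interactions only are not covered.

\subsection{Setting of the problem}

Let $r_j=u_{j+1}-u_j$ be the strains in a chain of unit masses with potential energy
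\[
\sum_j\Phi(r_j)+\frac K4\sum_{j,l}J_{\eps,l}\,(r_{j+l}-r_j)^2,\qquad
J_{\eps,l}:=\frac{J(\eps l)}{\sum_{n}J(\eps n)} .
\]
The second sum can be rewritten in terms of harmonic springs between particles at distance up to about $1/\eps$, so this is a model of the type studied in \cite{TV05}. Newton's equations read
\begin{equation}\label{Newton}
\ddot r_j=\sigma_{j+1}-2\sigma_j+\sigma_{j-1},\qquad
\sigma_j=\Phi'(r_j)+K\sum_lJ_{\eps,l}\,(r_j-r_{j+l}),
\end{equation}
and we look for traveling waves $r_j(t)=r(x)$ with $x=\eps(j-ct)$ and $c>0$.

\begin{assumption}[properties of the interactions]\label{Ass}
The potential $\Phi$ is real-analytic with $\Phi''(r)\to\infty$ as $|r|\to\infty$. There is $r_*$ with $\Phi''(r_*)<0$ and $(r-r_*)\Phi'''(r)>0$ for $r\ne r_*$. The kernel $J$ is smooth, even, nonnegative and supported in $[-1,1]$, with $J(0)>0$ and $\int J=1$. Finally, $c_*^2:=K+\Phi''(r_*)$ is positive.
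\end{assumption}

For each $c$ there is exactly one line $r\mapsto c^2r+\mu_M(c)$ that cuts two regions of equal area from the graph of $\Phi'$. Its outer intersection points $R_-(c)<R_+(c)$ are analytic in $c$ and satisfy $c^2<\Phi''(R_\pm)$, so the speed is subsonic in both phases. We set
\[
g(r):=\Phi'(r)+Kr,\qquad Q_\pm(c):=g'(R_\pm(c)),\qquad a(\xi):=\frac{\sin^2(\xi/2)}{(\xi/2)^2}.
\]
For $0<c<c_*$, the formal limit $\eps\to0$ of the traveling wave equation is
\begin{equation}\label{Limit}
g(R)-KJ*R-c^2R=\mu_M(c),\qquad R(\pm\infty)=R_\pm(c).
\end{equation}

This limit misses the short lattice waves that travel with phase speed $c$. At leading order, their wave numbers are the positive solutions $\kappa_1^\pm(c)<\dots<\kappa^\pm_{n_\pm}(c)$ of
\begin{equation}\label{Resonance}
a(\kappa)=c^2/Q_\pm(c).
\end{equation}
The group velocity of such a wave is less than $c$ exactly if $a'(\kappa)<0$. The \emph{radiation condition} therefore admits the modes
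\[
O_-:=\{j: a'(\kappa_j^-)<0\}\ \text{ behind the interface},\qquad
O_+:=\{j: a'(\kappa_j^+)>0\}\ \text{ ahead of it}.
\]
For $n\ge1$ let $\xi_n$ be the critical point of $a$ in $(2\pi n,2\pi n+2\pi)$, which is a nondegenerate maximum. Put $\xi_0:=0$ and $a_n:=a(\xi_n)$, so that $a_1\approx0.047$. We call $c$ \emph{exceptional} if one of the numbers $c^2/Q_-(c)$, $c^2/Q_+(c)$, $c^2/c_*^2$ equals some $a_n$. These three functions are analytic and non-constant, so the exceptional speeds form a locally finite subset of $(0,c_*)$.

Every bounded wave has an integration constant $\mu$, see Lemma \ref{L:Reform}. If $r_\pm$ denote the solutions of $\Phi'(r_\pm)=c^2r_\pm+\mu$ near $R_\pm$, the \emph{driving force} is
\begin{equation}\label{DefG}
G:=\Phi(r_+)-\Phi(r_-)-\tfrac12\big(\Phi'(r_+)+\Phi'(r_-)\big)(r_+-r_-).
\end{equation}

\subsection{Overview of the main result and its proof}

\begin{result}
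Let $I\subset(0,c_*)$ be a compact interval without exceptional speeds. There are constants $C,\gamma,\eta>0$ and, for every sufficiently small $\eps>0$, a closed set $I_\eps\subset I$ with $|I\setminus I_\eps|\le e^{-\gamma/\eps}$, such that \eqref{Newton} has for each $c\in I_\eps$ a smooth traveling wave $r$ with the following properties.
\begin{enumerate}
\item We have $\|r-R_c\|_\infty+|\mu-\mu_M(c)|\le C\eps^2$ for an increasing solution $R_c$ of \eqref{Limit}.
\item There are traveling waves $P_\pm$ with the same $c$ and $\mu$ such that $|r(x)-P_\pm(x)|\le Ce^{-\eta|x|}$ for $\pm x\ge0$. The function $P_\pm$ is quasi-periodic with basic frequencies $\Omega^\pm_j/\eps$, $j\in O_\pm$, where $\Omega_j^\pm=\kappa_j^\pm+O(\eps)$, and
\[
\Big\|P_\pm-r_\pm-\Re\sum_{j\in O_\pm}A_j^\pm e^{i\Omega_j^\pm x/\eps}\Big\|_\infty\le e^{-\gamma/\eps}|A^\pm|,\qquad |A^\pm|\le e^{-\gamma/\eps}.
\]
\item The driving force satisfies $0\le G\le Ce^{-2\gamma/\eps}$. More precisely,
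\begin{equation}\label{Kinetic}
G=\big(1+O(\eps)\big)\sum_\pm\sum_{j\in O_\pm}\frac{Q_\pm}4\,\big|2-\kappa_j^\pm\cot(\kappa_j^\pm/2)\big|\,|A_j^\pm|^2 .
\end{equation}
\end{enumerate}
If $c^2>a_1Q_\pm(c)$ holds on $I$ for both signs, then $I_\eps=I$, $P_+$ is constant, and $P_-$ is periodic.
\end{result}

Along $\eps=1/M$, almost every $c\in(0,c_*)$ is therefore the speed of a phase boundary for all large integers $M$, see Corollary \ref{C:Summary}. For $\Phi(r)=(r^2-1)^2/4$ and $K>1$ we have $c_*^2=K-1$ and $Q_\pm=K+2+3c^2$, and no speed with $0.055\,(K+2)<c^2<K-1$ has to be excluded. Waves with the two phases interchanged are obtained by replacing $\Phi(r)$ with $\Phi(-r)$.

There are two main difficulties. First, the stiffness $g'(R)$ varies by an amount of order one across the interface. The resonant wave numbers thus depend on $x$, and some modes are reflected at turning points. Theorem \ref{T:Apriori} handles this by a positive commutator in the spirit of \cite{Mou81}. Second, we need quasi-periodic tails that depend smoothly on all amplitudes, including vanishing ones. We obtain them from a center manifold reduction, cf.\ \cite{VvG87,Ioo00,FS18}, and a KAM lemma in Cartesian coordinates. The integral formulation and the separation of wave numbers at the scale $1/\eps$ are as in \cite{FP99,HML16}. Gluing exact tails to a localized corrector is a technique from \cite{Bea91,AT92}; see \cite{FW18} for lattices.

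In \S\ref{S:Prelim} we study the operators with constant coefficients and prove the KAM lemma. Section \ref{S:Proof} treats, in this order, the approximate front, the linearized equation, the tails, the fixed point problem, and the kinetic relation.

\section{Preliminaries and auxiliary results}\label{S:Prelim}

By compactness it suffices to prove the main result for a short interval $I$ around a non-exceptional speed $c_0$. We write $C$ for constants independent of $\eps$ and $c$, also in bounds of the form $\eps^{-C}$. The symbol $o(1)$ denotes quantities that are small when $\eps$ and $|I|$ are small. We use $D=-i\partial_x$ and $\jx=(1+x^2)^{1/2}$, and fix $p_*$ and $0<\lambda\le1$ with
\begin{equation}\label{Lambda}
K\int J(y)e^{2\lambda y}\,dy<p_*<\min_\pm Q_\pm(c_0)-c_0^2 .
\end{equation}

\subsection{Reformulation as an integral equation}

Let $\cA=a(\eps D)$ be the convolution with $\eps^{-1}(1-|x|/\eps)_+$. We put $\cJ r:=\sum_lJ_{\eps,l}\,r(\cdot+\eps l)$ and $\cT:=\cA\cJ$, and denote the symbols of $\cJ$ and $\cT$ by $\hat J_\eps(k)$ and $t(k)=a(\eps k)\hat J_\eps(k)$.

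\begin{lemma}[integral equation]\label{L:Reform}
A bounded continuous function $r$ is the profile of a traveling wave if and only if
\begin{equation}\label{TW}
\cF(r,\mu):=\cA g(r)-K\cT r-c^2r-\mu=0
\end{equation}
holds for some $\mu\in\R$. In this case $r$ is smooth.
\end{lemma}
\begin{proof}
With $\sigma=g(r)-K\cJ r$, equation \eqref{Newton} becomes $(c^2r-\cA\sigma)''=0$, and bounded affine functions are constant. Smoothness follows because $\cA$ gains two derivatives.
\end{proof}

\begin{lemma}[properties of the Kac operator]\label{L:Kac}
The kernel of $\cT$ is supported in $[-2,2]$ and differs from $J$ uniformly by $O(\eps^2)$. We have $|k^2t(k)|\le C$ for $|\Im k|\le2$. On compact subsets of $\R\setminus2\pi\Z$, the function $\xi\mapsto\hat J_\eps(\xi/\eps)$ and each of its derivatives are $O(\eps^2)$.
\end{lemma}
\begin{proof}
The kernel is the piecewise linear interpolant of $J$ on $\eps\Z$, normalized to have integral one. The $2n$-th difference of the sequence $(J_{\eps,l})_l$ is $O(\eps^{2n})$ in $\ell^1$. Hence $|\sin(\eps k/2)|^{2n}|\hat J_\eps(k)|\le C_n\eps^{2n}$ for $|\Im k|\le2$. The case $n=1$ gives the second claim, and Cauchy's estimate with large $n$ gives the third.
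\end{proof}

\subsection{Asymptotic analysis of the resonances}

\begin{lemma}[Green's function]\label{L:Green}
Let $(Q,c)$ be close to $(Q_\pm(c_0),c_0)$ for one of the signs, put $n=n_\pm$, and let $d(k):=Qa(\eps k)-Kt(k)-c^2$. For small $\eps$ the following holds.
\begin{enumerate}
\item The zeros of $d$ in $|\Im k|\le\lambda$ are real and simple, and have the form $\pm k_1,\dots,\pm k_n$. Here $\eps k_j$ differs from the $j$-th positive root $\kappa_j$ of $a=c^2/Q$ by $O(\eps^2)$, and $d'(k_j)/\eps=Qa'(\kappa_j)+O(\eps^2)$.
\item There is a real even function $h$ with $|h(x)|\le\eps^{-C}e^{-\lambda|x|}$ such that
\begin{equation}\label{Fractions}
\frac1{d(k)}=-\frac1{c^2}+\hat h(k)+\sum_{j=1}^n\frac1{d'(k_j)}\Big(\frac1{k-k_j}-\frac1{k+k_j}\Big).
\end{equation}
\item If $f$ is real and continuous with $f=O(e^{\lambda|x|/2})$, then $d(D)v=f$ is solved by
\begin{equation}\label{Solution}
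v=-\frac f{c^2}+h*f+\Re\sum_{j=1}^nz_j,\qquad\text{whenever}\quad z_j'=ik_jz_j+\frac{2if}{d'(k_j)} .
\end{equation}
\end{enumerate}
The estimates in 1 and 2 also hold for each derivative with respect to $(Q,c)$.
\end{lemma}
\begin{proof}
Let $|\Im k|\le\lambda$ and $\xi=\eps k$. For small $|\xi|$, Lemma \ref{L:Kac} and \eqref{Lambda} give $K|t(k)|\le p_*$, so $d$ is bounded away from zero. For all other $\xi$ we have $d=Qa(\xi)-c^2+O(\eps^2)$, which is bounded away from zero unless $\xi$ is near some $\pm\kappa_j$. Near $\kappa_j$, the $\xi$-derivative of $d$ is close to $Qa'(\kappa_j)\neq0$. Thus $d$ has exactly one zero there, this zero is real, and $|d(k)|\ge\eps|k-k_j|/C$. Lemma \ref{L:Kac} and the implicit function theorem now yield 1.

The function $\hat h$ defined by \eqref{Fractions} is holomorphic in the strip and decays like $k^{-2}$. On the lines $\Im k=\pm\lambda$ we have $|d|\ge\eps/C$, so there $\hat h$ and its parameter derivatives are bounded by $\eps^{-C}(1+|k|^2)^{-1}$. Shifting the contour of the Fourier integral proves 2.

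Finally, $d(D)$ is the convolution with a compactly supported measure and $d(\pm k_j)=0$. Hence $d(k)/(k\mp k_j)$ is the symbol of a compactly supported kernel. Multiplying \eqref{Fractions} by $d$ gives an identity between kernels, which we apply to $f$ to obtain 3.
\end{proof}

\begin{lemma}[nondegeneracy of the wave numbers]\label{L:Nondeg}
There are $N\ge2$ and $\beta>0$ such that
\[
\max_{0\le i<N}\big|\partial_c^i\big(l\cdot\kappa^\pm(c)\big)\big|\ge\beta|l|\qquad\text{for all } c\in I,\ l\in\R^{n_\pm}.
\]
\end{lemma}
\begin{proof}
By analyticity and compactness it suffices to show that the functions $\kappa_j^\pm$ are linearly independent. Since $c^2/Q_\pm(c)$ is not constant, we may regard them as functions of $u=c/\sqrt{Q_\pm}$. As $u$ decreases, each root stays on its monotone branch of $a$, so a linear relation continues analytically to $u=0$.

Near $u=0$ the numbers $\kappa_j/2$ are among the values $z(\pi k,\pm u)$, $k\ge1$, where $z=z(t,u)$ solves $z=t+\arcsin(uz)$. With $s=ut$, the difference $z-t$ is a power series in $(s,u)$, odd in $s$, which begins with
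\[
\arcsin s+u\,\frac{\arcsin s}{\sqrt{1-s^2}}+O(u^2).
\]
All odd Taylor coefficients of these two functions of $s$ are positive. The coefficient $p_m(t)$ of $u^m$ in $z(t,u)$ is therefore an odd polynomial, of exact degree $m$ for odd $m$ and $m-1$ for even $m\ge2$.

A finite relation $\sum_k\big(b_kz(\pi k,u)+b'_kz(\pi k,-u)\big)=0$ gives $\sum_k(b_k+(-1)^mb_k')\,p_m(\pi k)=0$ for all $m\ge1$. For either parity of $m$, the $p_m$ span all odd polynomials. Hence $b_k=b_k'=0$.
\end{proof}

\subsection{A reversible KAM lemma}

Let $\rho_\theta z:=(e^{i\theta_j}z_j)_j$ denote the rotations of $\C^n$. The next lemma is a variant of classical results, see \cite{Pos82,Sev86}, and see \cite{EFK13} for Cartesian coordinates. We include a proof because we need finite smoothness together with uniformity up to the planes $z_j=0$.

\begin{lemma}[invariant tori]\label{L:KAM}
Let $B\subset\C^n\times\R^2$ be compact and rotation invariant, and let $N\in\mathbb N$ and $\tau,M>0$. There are $N_1\in\mathbb N$ and $p,e_*>0$ with the following property. Consider
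\begin{equation}\label{ODE}
\dot z_j=i\kappa_j(\nu)z_j+f_j(z,\nu),\qquad f(0,\nu)=0,\qquad f(\bar z,\nu)=-\overline{f(z,\nu)},
\end{equation}
with real $\kappa$, $\|\kappa\|_{C^{N_1}}\le M$ and $\|f\|_{C^{N_1}}\le e\le e_*$. Then there are maps $Z(z,\nu)\in\C^n$ and $\Omega(z,\nu)\in\R^n$ with $Z(0,\nu)=0$ and $\|Z-z\|_{C^N}+\|\Omega-\kappa\|_{C^N}\le e^{1/2}$, such that $t\mapsto Z(\rho_{\Omega t}z,\nu)$ solves \eqref{ODE} whenever $(z,\nu)\in B$ and $\Omega=\Omega(z,\nu)$ satisfies
\begin{equation}\label{Dio}
|l\cdot\Omega|\ge e^p|l|^{-\tau}\qquad\text{for all } l\in\Z^n\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{proof}
\step{Preliminaries}
We identify $\C^n$ with $\R^{2n}$ and complexify all variables. Let $E_j$ be the generators of $\rho_\theta$. For a rotation invariant real set $\cG$, let $\cD(\cG,\sigma,h)$ consist of all $(\rho_\theta\zeta,\nu)$ with $|\Im\theta|<\sigma$ and $\operatorname{dist}((\zeta,\nu),\cG)<h$. We set
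\[
e_0=Ce,\qquad e_{s+1}=e_s^{3/2},\qquad\sigma_s=e_s^p,\qquad h_s=\sigma_s^{2\tau+4},\qquad L_s=\sigma_s^{-2}.
\]
The exponents $C$ below do not depend on $p$ or $N_1$. We choose $p$ so small that each loss $\sigma_s^{-C}$ is at most $e_s^{-1/10}$, and then $N_1$ so large that $\sigma_s^{N_1-N}\le e_s^2$.

Fix a large $C_1$ depending on $B$. The smoothing lemma of Moser, Jackson and Zehnder (see \cite{Sal04}) provides entire fields $X^s=\kappa^s\cdot E+f^s$ that converge to \eqref{ODE} and satisfy $|X^{s+1}-X^s|\le C\sigma_s^{N_1}$ on bounded parts of the strip of width $C_1\sigma_{s+1}$. Moreover, $\|\kappa^0-\kappa\|_{C^N}\le C\sigma_0^{N_1-N}$, and $|f^0|\le e_0$ and $|D\kappa^0|\le C$ hold on the strip of width $C_1\sigma_0$. Using a kernel that is even in each variable and subtracting $f^s(0,\nu)$, we preserve both conditions on $f$ in \eqref{ODE}.

We construct decreasing invariant compact sets $\cG_s$ and real-analytic maps $Z_s,\Omega_s$ on $\cD_s=\cD(\cG_s,\sigma_s,h_s)$ with uniformly bounded first derivatives. Here $\Omega_s$ is rotation invariant, $Z_s$ fixes $z=0$ and commutes with $z\mapsto\bar z$, and
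\[
Z_s^*X^s=\Omega_s\cdot E+W,\qquad |W|\le e_s\quad\text{on }\cD_s .
\]
We start with $\cG_0=B$, $Z_0=\id$ and $\Omega_0=\kappa^0$.

\step{Iteration step}
Let $\cG_{s+1}\subset\cG_s$ be the set on which $|l\cdot\Omega_s|\ge\frac12e^p|l|^{-\tau}$ for $0<|l|\le L_s$. These divisors are at least $\sigma_s^{2\tau+2}$ on $\cD(\cG_{s+1},\sigma_s,h_s)$. Let $W_l$ be the average of $e^{-il\cdot\theta}\rho_\theta^*W$ over $\theta$. On $\cD(\cG_s,\sigma_s/2,h_s)$ we have $|W_l|\le Ce_se^{-|l|\sigma_s/2}$, so the terms with $|l|>L_s$ sum to at most $e_s^2$.

The field $W_0$ is reversible and commutes with rotations. It is thus purely imaginary at points where all $z_j$ are real. Writing $z_j=x_j+iy_j$ and $(u_j,v_j)$ for the $j$-th component of $W_0$, we get $x_ju_j+y_jv_j=0$ at all real points, and hence identically. Therefore $W_0=\Omega'\cdot E$, where $\Omega'_j=-u_j/y_j$ is holomorphic and invariant. The maximum principle in $y_j$ gives $|\Omega'|\le Ce_s/h_s$ after halving $h_s$.

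We now define
\[
Y:=\sum_{0<|l|\le L_s}\Big(\frac{W_l}{i\,l\cdot\Omega_s}+\frac{(D\Omega_s\,W_l)\cdot E}{(i\,l\cdot\Omega_s)^2}\Big).
\]
A summand $Y_l$ satisfies $[Y_l,\Omega_s\cdot E]=(D\Omega_s\,Y_l)\cdot E-i(l\cdot\Omega_s)Y_l$. This equals $-W_l$ because $D\Omega_s\,E_j=0$. The field $Y$ is real, vanishes at $z=0$, and commutes with conjugation. Let $\phi$ be its time-one map, and put $Z_{s+1}=Z_s\circ\phi$ and $\Omega_{s+1}=\Omega_s+\Omega'$.

By Cauchy's estimates, the increments of $Z_s$ and $\Omega_s$ and their derivatives up to order $N$ are at most $e_s\sigma_s^{-C}$ on $\cD_{s+1}$. Each point of $\cD_{s+1}$ is joined to a real point by a path of length $C\sigma_{s+1}$, so $Z_{s+1}$ maps $\cD_{s+1}$ into the strip of width $C_1\sigma_{s+1}$. Taylor's formula along the flow of $Y$ bounds the new error by $e_s^2\sigma_s^{-C}+C\sigma_s^{N_1}\le e_{s+1}$.

\step{Passage to the limit}
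Choose real cut-off functions $\chi_s$ that equal one on $\cG_{s+1}$, are supported within distance $h_{s+1}$ of this set, and have $C^N$-norm at most $\sigma_s^{-C}$. The maps
\[
Z:=\id+\sum_s\chi_s(Z_{s+1}-Z_s),\qquad\Omega:=\kappa^0+\sum_s\chi_s(\Omega_{s+1}-\Omega_s)
\]
satisfy the asserted bounds, and $|\Omega-\Omega_s|\le e_s^{1/2}$ holds on $\cG_s$. By induction, a point of $B$ with \eqref{Dio} lies in every $\cG_s$, and so does its orbit under rotations. On this orbit we let $s\to\infty$ in $DZ_s\,(\Omega_s\cdot E+W)=X^s\circ Z_s$.
\end{proof}

\section{Proof of the main result}\label{S:Proof}

We fix smooth functions $\theta_\pm\ge0$ with $\theta_-+\theta_+=1$ and $\theta_\pm(x)=1$ for $\pm x\ge1$. We also fix a nonzero $0\le\psi\in C_c^\infty(\R)$ and put $\ell(v):=\int\psi v$.

\subsection{The leading order problem and an approximate front}

Let $\sX$ be the Banach algebra of all functions with
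\[
\|v\|_\sX:=|v(+\infty)|+\|e^{\lambda|x|}v'\|_{L^2}<\infty .
\]
On $\pm x>0$, the function $e^{\lambda|x|}(v-v(\pm\infty))$ is bounded by $C\|v\|_\sX$ in $L^2\cap L^\infty$. By Parseval's theorem, the norm of a convolution operator on $\sX$ is controlled by the supremum of its symbol over $|\Im k|\le\lambda$.

\begin{lemma}[leading order problem]\label{L:Limit}
For $c=c_0$, equation \eqref{Limit} has a smooth solution $R$ with $R'>0$ and $R(0)=r_*$, and all derivatives of $R$ are $O(e^{-2\lambda|x|})$. With $q_0:=g'(R)$, the operator $\cL_0:=q_0-c_0^2-KJ*$ is nonnegative on $L^2$, and $0$ is a simple isolated eigenvalue with eigenfunction $R'$. The map $(v,m)\mapsto(\cL_0v-m,\ell(v))$ is an isomorphism of $\sX\times\R$.
\end{lemma}
\begin{proof}
\step{Existence}
We use the following result from \cite{BFRW97,Yag09}. If a smooth function $f$ has exactly three zeros, all simple, and decreases at the outer ones, then $u_t=J*u-u+f(u)$ has a monotone traveling wave connecting the outer zeros. We take $Kf(r)=c_0^2r+\mu_M(c_0)-\Phi'(r)$. If the speed of this wave were nonzero, its profile would be Lipschitz, and testing with the derivative would contradict the equal-area condition. So the profile solves \eqref{Limit}.

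Since $g'\ge c_*^2>c_0^2$, we can solve \eqref{Limit} for $R$ in terms of $J*R$, and $R$ is smooth. With $p_0:=q_0-c_0^2>0$ we have $p_0R'=KJ*R'$. The zero set of $R'$ is thus open, and hence empty. We translate $R$ so that $R(0)=r_*$.

\step{Spectral properties}
Write $\cL_0=p_0(\id-S_1-S_2)$ with $S_1:=K\max(p_0,p_*)^{-1}J*$. By \eqref{Lambda}, $S_1$ has norm less than one on $L^2$ and $L^\infty$ with any weight $e^{\nu x}$, $|\nu|\le2\lambda$, and $S_2$ has a bounded and compactly supported kernel. Hence $\cL_0$ is Fredholm on $L^2$, and any $L^2$-solution of $\cL_0v=f$ satisfies
\begin{equation}\label{Neumann}
v=\sum_{n\ge0}S_1^n\,(S_2v+f/p_0).
\end{equation}
This gives the decay of $R'$. The higher derivatives decay by differentiating $p_0R'=KJ*R'$. The remaining spectral claims follow from
\[
\langle\cL_0v,v\rangle=\frac K2\iint J(x-y)R'(x)R'(y)\Big(\frac{v(x)}{R'(x)}-\frac{v(y)}{R'(y)}\Big)^2dx\,dy .
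\]

\step{Invertibility}
Let $\cL_0v=m$ with $v\in\sX$ and $\ell(v)=0$. Testing with $R'$ gives $m=0$. Then $v(\pm\infty)=0$, so $v$ is a multiple of $R'$, and $v=0$.

Given $f\in\sX$, choose $m$ with $\int(f+m)R'=0$. Choose a combination $v_0$ of $\theta_\pm$ such that $f_1:=f+m-\cL_0v_0$ vanishes at $\pm\infty$. As $f_1\perp R'$, there is $w\in L^2$ with $\cL_0w=f_1$. By \eqref{Neumann} and $p_0w=KJ*w+f_1$ we have $w\in\sX$. Adding a multiple of $R'$ gives any prescribed value of $\ell$.
\end{proof}

\begin{lemma}[approximate front]\label{L:Approx}
There are $\gamma_0>0$ and a complex disc around $c_0$ such that for small $\eps$ there exist $\rt\in\sX$ and $\tilde\mu$, holomorphic in $c$ and real for real $c$, with
\[
\|\partial_x^n\rt\|_\sX\le C^{n+1}n!,\qquad|\cF(\rt,\tilde\mu)(x)|\le\delta^2e^{-\lambda|x|},\qquad\delta:=e^{-\gamma_0/\eps}.
\]
Moreover, $\|\rt-R_c\|_\sX+|\tilde\mu-\mu_M(c)|\le C\eps^2$, where $R_c$ is a holomorphic family of solutions to \eqref{Limit} with $R_{c_0}=R$ and $R_c'>0$ for real $c$.
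\end{lemma}
\begin{proof}
\step{A problem without resonances}
For $\zeta>0$ let $\Pi$ be the multiplier with symbol
\[
\varpi(k)=\pi^{-1/2}\int_{-\zeta/\eps}^{\zeta/\eps}e^{-(k-l)^2}dl .
\]
This symbol is bounded in $|\Im k|\le\lambda$. Up to errors $O(e^{-\zeta^2/(4\eps^2)})$, it equals $1$ for $|\Re k|\le\zeta/(2\eps)$ and $0$ for $|\Re k|\ge2\zeta/\eps$. Thus $\tilde\cA:=\id-\Pi(\id-\cA)$ satisfies, for small $\eps$,
\[
\|(\tilde\cA-\id)v\|_\sX\le C\min\big(\zeta^2\|v\|_\sX,\ \eps^2\|v''\|_\sX\big).
\]
For $\eps=0$ we set $\tilde\cA=\id$ and $\cT=J*$. Consider
\begin{equation}\label{Modified}
\tilde\cA g(r)-K\cT r-c^2r-\mu=0,\qquad\ell(r-R)=s .
\end{equation}
The left-hand sides are holomorphic and uniformly bounded in a complex ball around $(R,\mu_M(c_0))$. At its center, the residual for $s=0$ is $o(1)$, and the derivative is within $C\zeta^2+o(1)$ of the isomorphism from Lemma \ref{L:Limit}. We fix $\zeta$ small. The inverse function theorem gives a solution $(r_s,\mu_s)$, unique in a fixed ball, which is holomorphic and uniformly bounded for $(s,c)$ in a fixed neighborhood of $(0,c_0)$. We put $(\rt,\tilde\mu):=(r_0,\mu_0)$ and write $R_c$ for $\rt$ when $\eps=0$.

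\step{Analyticity}
We use the parameter trick of \cite{Ang90}. For small real $t$, uniqueness gives $\rt(\cdot+t)=r_{s(t)}$ with $s(t)=\ell(\rt(\cdot+t)-R)$. Hence $\dot s=-\int\psi'r_s$ and $s(0)=0$. This holomorphic differential equation has a solution on a complex disc that does not depend on $\eps$. Cauchy's estimate in $t$ bounds $\partial_x^n\rt$ and $\partial_x^ng(\rt)$ in $\sX$ by $C^{n+1}n!$.

\step{The residual}
The function $\cF(\rt,\tilde\mu)=-(\id-\Pi)(\id-\cA)g(\rt)$ vanishes at $\pm\infty$. For every $n$, its norm in $\sX$ is at most
\[
Ce^{-\zeta^2/(4\eps^2)}+C(2\eps/\zeta)^nC^{n+1}n! .
\]
We take $n$ to be a small multiple of $1/\eps$ and obtain the exponential bound.

\step{The limit family}
For real $c$, the function $R_c'$ lies in the kernel of a self-adjoint operator that is close to $\cL_0$ in norm. So $0$ is the lowest eigenvalue of this operator, and it is simple. Passing to $|R_c'|$ does not increase the quadratic form, so $R_c'$ has one sign, and $R_c'>0$ follows as before. Testing with $R_c'$ yields the equal-area condition, so $R_c$ solves \eqref{Limit}. Finally, $(R_c,\mu_M(c))$ solves \eqref{Modified} with $s=0$ up to $O(\eps^2)$, which gives the last estimate.
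\end{proof}

\subsection{The linearized equation and the radiation condition}

From now on $c\in I$ is real. We write $\rt_\pm:=\rt(\pm\infty)$, $q:=g'(\rt)$ and $q_\pm:=g'(\rt_\pm)$, and we put
\[
\cL v:=\cA(qv)-K\cT v-c^2v,\qquad\cL_\pm:=q_\pm\cA-K\cT-c^2 .
\]
Lemma \ref{L:Green} applies to $\cL_\pm$ and provides wave numbers $k_j^\pm$. Interpolation in Lemma \ref{L:Approx} gives $|q-q_0|+\jx^2|q'-q_0'|=o(1)$ uniformly in $x$. The function
\[
\Gamma:=\cL\Big(\sum_\pm\frac{\theta_\pm}{q_\pm-K-c^2}\Big)-1
\]
satisfies $|\Gamma|+|\Gamma'|\le Ce^{-\lambda|x|}$. It is $o(1)$-close in $L^2$ to the analogous function $\Gamma_0$ formed with $\cL_0$, and $\langle\Gamma_0,R'\rangle=-\int R'\ne0$.

We select outgoing waves by adding a small damping. Let $\omega(\xi):=\xi/(1+\xi^2)$, and let
\[
\cB:=q\cA-K\cT-c^2+i\nu\,\omega(\eps D),\qquad0<\nu\le\eps,
\]
which is the adjoint of $\cL-i\nu\,\omega(\eps D)$. Both operators are real. In this subsection we write $\|u\|_s:=\|\jx^su\|_{L^2}$.

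\begin{theorem}[uniform a priori estimate]\label{T:Apriori}
If $\eps$ and $|I|$ are small, every real Schwartz function $u$ satisfies
\[
\|u\|_{-1}\le C\eps^{-1}\big(\|\cB u\|_1+|\langle\Gamma,u\rangle|\big)
\]
with $C$ independent of $\nu$.
\end{theorem}
\begin{proof}
\step{Commutators}
Let $\varphi$ be smooth and constant outside a compact set, with the same value on both sides. Then $\varphi(\eps D)$ is uniformly bounded in each norm $\|\cdot\|_s$. If $|V'|+|V''|\le C\jx^{-2}$, then
\[
|V(x-y)-V(x)+yV'(x)|\le Cy^2\langle y\rangle^2\jx^{-2}.
\]
Inserting this into the kernel of the commutator and using Young's inequality, we get
\begin{equation}\label{Comm}
\big\|[\varphi(\eps D),V]u+i\eps V'\varphi'(\eps D)u\big\|_1\le C\eps^2\|u\|_{-1}.
\end{equation}
With $V=q$ this gives
\begin{equation}\label{Local}
\|\cB\varphi(\eps D)u\|_1\le C\|\cB u\|_1+C\eps\|\varphi'(\eps D)u\|_{-1}+C\eps^2\|u\|_{-1}.
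\end{equation}

Let $\Sigma$ be the set of all $\xi>0$ for which $a(\xi)$ lies in the closure of the range of $c_0^2/q_0$. It is compact and does not meet $2\pi\Z$. For each of the finitely many intervals $(2\pi n,2\pi n+2\pi)$ that meet $\Sigma$, choose a smooth $\varphi_n$ with compact support in that interval and equal to one near its part of $\Sigma$.

\step{Non-resonant wave numbers}
Suppose that $\varphi$ vanishes near $0$ and near $\pm\Sigma$. It is a sum of two functions, on the support of each of which $a(\xi)-c^2/q(x)$ has one sign and is bounded away from zero for all $x$. Let $w$ be the corresponding part of $u$. By Lemma \ref{L:Kac},
\[
\langle q^{-1}\cB w,w\rangle=\langle(\cA-c^2/q)w,w\rangle+O(\eps)\|w\|_0^2,
\]
so $\|w\|_0\le C\|\cB w\|_0$. Together with \eqref{Local} we obtain
\begin{equation}\label{Elliptic}
\|\varphi(\eps D)u\|_0\le C\|\cB u\|_1+C\eps\|u\|_{-1}.
\end{equation}

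\step{Long waves}
Let $\varphi_{\rm lo}$ be even, equal to one near $0$, and supported in a small interval $[-\zeta_1,\zeta_1]$. Put $w=\varphi_{\rm lo}(\eps D)u$. Lemma \ref{L:Limit} gives $\|w\|_0\le C(\|\cL_0w\|_0+|\langle\Gamma_0,w\rangle|)$. Replacing $\cL_0$ by $\cB$ and $\Gamma_0$ by $\Gamma$ costs $(C\zeta_1^2+o(1))\|w\|_0$, which can be absorbed. Moreover, $|\langle\Gamma,w-u\rangle|\le C\eps\|u\|_{-1}$ by the bound on $\Gamma'$. Hence
\begin{equation}\label{Low}
\|\varphi_{\rm lo}(\eps D)u\|_0\le C\big(\|\cB u\|_1+|\langle\Gamma,u\rangle|\big)+C\eps\|u\|_{-1}.
\end{equation}

\step{Resonant wave numbers}
Put $u_n:=\varphi_n(\eps D)u$, $y:=\cA u_n$ and $f:=\cB u_n$. Let $0\le\chi\le1$ be a cut-off that equals one near $\operatorname{supp}\varphi_n$ and has compact support in the same interval, and set $b(\xi):=(\xi-\xi_n)\chi(\xi)$. Let $\Theta$ be a real, smooth and compactly supported function that equals $c^2/a(\xi)+K\hat J_\eps(\xi/\eps)$ on $\operatorname{supp}\chi$. By Lemma \ref{L:Kac}, it can be chosen with uniformly bounded derivatives. Then
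\begin{equation}\label{Lobe}
Hy+i\nu\,(\omega/a)(\eps D)\,y=f,\qquad H:=q-\Theta(\eps D).
\end{equation}
The operator $H$ is symmetric, and $\omega/a$ is positive on $\operatorname{supp}\chi$. Testing with $y$ therefore gives $\nu\|y\|_0^2\le C\|f\|_1\|y\|_{-1}$.

Let $W:=\arctan(x)\,b(\eps D)$. Both $W$ and $W^*$ are bounded in $\|\cdot\|_0$ and $\|\cdot\|_{-1}$, so \eqref{Lobe} and the last inequality yield
\[
|\langle[H,W]y,y\rangle|\le C\|f\|_1\|y\|_{-1}.
\]
On the other hand, \eqref{Comm} and $b'(\eps D)y=y$ show that
\[
\langle i[H,W]y,y\rangle=-\eps\big\langle\arctan(x)\,q'y+\jx^{-2}(\Theta'b)(\eps D)y,\ y\big\rangle+O(\eps^2)\|y\|_{-1}^2 .
\]
We have $\Theta'b\ge b^2/C-C\eps^2$, because $(\xi_n-\xi)a'(\xi)\ge(\xi-\xi_n)^2/C$ on $\operatorname{supp}\chi$. Commuting one factor $\jx^{-1}$ through the multipliers by means of \eqref{Comm}, we arrive at
\begin{equation}\label{Mourre}
\int\arctan(x)\,q_0'\,|y|^2+\frac1C\|b(\eps D)y\|_{-1}^2\le\frac C\eps\|f\|_1\|y\|_{-1}+o(1)\|y\|_{-1}^2 .
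\end{equation}
The weight $\arctan(x)\,q_0'=\arctan(x)\,\Phi'''(R)R'$ is positive for $x\ne0$, by Assumption \ref{Ass} and $R(0)=r_*$.

It remains to control $y$ near $x=0$ and near infinity. On $\operatorname{supp}\varphi_n$, the function $\Theta-c^2/a_n$ is a smooth multiple of $b$ up to $O(\eps^2)$. Hence \eqref{Lobe} implies
\begin{equation}\label{Edge}
\|(q_0-c_0^2/a_n)y\|_{-1}\le C\|f\|_1+C\|b(\eps D)y\|_{-1}+o(1)\|y\|_{-1}.
\end{equation}
Since $c_0<c_*$ is not exceptional, $q_0-c_0^2/a_n$ does not vanish at $x=0$ or at $x=\pm\infty$. Consequently,
\[
\arctan(x)\,q_0'+\jx^{-2}(q_0-c_0^2/a_n)^2\ge\jx^{-2}/C .
\]
Combining \eqref{Mourre} and \eqref{Edge} we find $\|u_n\|_{-1}\le C\|y\|_{-1}\le C\eps^{-1}\|f\|_1$. Now we apply \eqref{Local}, and then \eqref{Elliptic} with $\varphi=\varphi_n'$, to obtain
\begin{equation}\label{Res}
\|u_n\|_{-1}\le C\eps^{-1}\|\cB u\|_1+C\eps\|u\|_{-1}.
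\end{equation}

\step{Conclusion}
As $u$ is real, $\varphi_n(-\eps D)u=\bar u_n$. The function $1-\varphi_{\rm lo}-\sum_{n,\pm}\varphi_n(\pm\xi)$ is admissible in \eqref{Elliptic}. We add \eqref{Elliptic}, \eqref{Low} and \eqref{Res}, and absorb $C\eps\|u\|_{-1}$.
\end{proof}

Let $\sY_\eta$ be the space of real continuous functions with norm $\sup e^{\eta|x|}|w|$. Let $\sV_\eta$ be the space of all triples $(w,\alpha,m)$ with $w\in\sY_\eta$, $\alpha=(\alpha^-,\alpha^+)\in\C^{O_-}\times\C^{O_+}$ and $m\in\R$, equipped with the maximum norm. We put
\[
U_\pm^\lin:=\frac m{q_\pm-K-c^2}+\Re\sum_{j\in O_\pm}\alpha_j^\pm e^{ik_j^\pm x},\qquad
\cM_c(w,\alpha,m):=\cL\Big(w+\sum_\pm\theta_\pm U_\pm^\lin\Big)-m .
\]
With $N$ from Lemma \ref{L:Nondeg}, we use the decay rates $\eta_i:=\lambda/(i+2)$ for $0\le i\le N+1$.

\begin{corollary}[outgoing right inverse]\label{C:Inverse}
The interval $I$ can be covered by at most $\eps^{-C}$ compact subintervals $I'$ of length at most $\eps$, on each of which $\cM_c$ has a right inverse $\cS_c$ with the following property. For every $i$, the map $c\mapsto\cS_c$ is smooth into the bounded operators $\sY_{\eta_i}\to\sV_{\eta_i}$, and its derivatives up to order $N$ are at most $\eps^{-C}$.
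\end{corollary}
\begin{proof}
\step{Damped solutions}
Fix $c$ and let $\|f\|_1<\infty$. By Theorem \ref{T:Apriori}, the functional $(\cB u,\langle\Gamma,u\rangle)\mapsto\langle f,u\rangle$ is well defined and bounded. The Riesz theorem gives $(v_\nu,m_\nu)$, linear in $f$, with
\[
\big(\cL-i\nu\omega(\eps D)\big)v_\nu+m_\nu\Gamma=f,\qquad\|v_\nu\|_{-1}+|m_\nu|\le C\eps^{-1}\|f\|_1 .
\]
Along a sequence $\nu\to0$, these solution operators converge in the weak operator topology. The limit $(v,m)$ solves $\cL v+m\Gamma=f$.

\step{Behavior at infinity}
Let $f\in\sY_\eta$ with $\eta=\eta_i$. Then $(\cL_\pm-i\nu\omega(\eps D))(\theta_\pm v_\nu)=f_{\nu,\pm}$, where
\[
f_{\nu,\pm}=\theta_\pm(f-m_\nu\Gamma)-\theta_\pm\cA\big((q-q_\pm)v_\nu\big)+\big[\cL_\pm-i\nu\omega(\eps D),\theta_\pm\big]v_\nu .
\]
The operators acting on $v_\nu$ have kernels bounded by $C\eps^{-1}$ that are compactly supported or decay like $e^{-|x|/\eps}$. Hence $|f_{\nu,\pm}|\le\eps^{-C}e^{-\eta|x|}\|f\|_{\sY_\eta}$, and $f_{\nu,\pm}$ converges pointwise to some $f_\pm\in\sY_\eta$. The Fourier transforms thus converge in $C^1$ and in $L^2$.

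Let $d$ be the symbol of $\cL_\pm$. The Fourier transform of $\theta_\pm v_\nu$ is $\hat f_{\nu,\pm}/(d-i\nu\omega(\eps k))$. By the Sokhotski--Plemelj formula and \eqref{Fractions}, $\theta_\pm v$ is given by \eqref{Solution} with right-hand side $f_\pm$, where
\[
z_j(-\infty)=0\ \text{ if } d'(k_j)>0,\qquad z_j(+\infty)=0\ \text{ if } d'(k_j)<0 .
\]
At the respective other end, $z_j$ approaches a multiple of $e^{ik_jx}$ at the rate $e^{-\eta|x|}$. Since $d'(k_j)$ has the sign of $a'(\kappa_j)$, we conclude that
\[
v=w+\sum_\pm\theta_\pm\Re\sum_{j\in O_\pm}\alpha^\pm_je^{ik^\pm_jx},\qquad\|(w,\alpha,m)\|_{\sV_\eta}\le\eps^{-C}\|f\|_{\sY_\eta}.
\]
This decomposition does not depend on $\eta$, and $\cM_c(w,\alpha,m)=\cL v+m\Gamma=f$.

\step{Dependence on $c$}
Since $\cL_\pm U_\pm^\lin=m$, we have
\[
\cL(\theta_\pm U_\pm^\lin)-\theta_\pm m=[\cL_\pm,\theta_\pm]U_\pm^\lin+\cA\big((q-q_\pm)\theta_\pm U_\pm^\lin\big).
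\]
Each $c$-derivative of this expression is at most $\eps^{-C}\jx^Ce^{-\lambda|x|}(|\alpha|+|m|)$. Thus $\cM_c:\sV_{\eta_i}\to\sY_{\eta_i}$ is smooth in $c$ with derivatives at most $\eps^{-C}$. If $\cS$ is the right inverse constructed at some $c_1$, we put $\cS_c:=\cS(\cM_c\cS)^{-1}$ for $|c-c_1|\le\eps^C$, where the inverse is given by a Neumann series.
\end{proof}

\subsection{Quasi-periodic wave trains}

We set $\tau:=N(\max n_\pm+1)$ and $\mu:=\tilde\mu+\delta m$. As in \eqref{DefG}, $r_\pm$ solves $\Phi'(r_\pm)=c^2r_\pm+\mu$. Lemma \ref{L:Approx} gives $\Phi'(\rt_\pm)=c^2\rt_\pm+\tilde\mu$, so
\[
r_\pm=\rt_\pm+\frac{\delta m}{q_\pm-K-c^2}+O(\delta^2).
\]
Below, $\partial^\beta$ denotes derivatives with respect to the amplitudes, $m$ and $c$.

\begin{lemma}[tails]\label{L:Tails}
There is $p>0$ such that for small $\eps$, $|\alpha|,|m|\le1$ and $c\in I$ there exist functions $P_\pm$ and vectors $\Omega^\pm\in\R^{n_\pm}$, of class $C^N$ in $(\alpha,m,c)$, with the following properties.
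\begin{enumerate}
\item $\|\Omega^\pm-\kappa^\pm\|_{C^N}\le C\eps$.
\item $P_\pm=\rt_\pm+\delta(U_\pm^\lin+p_\pm)$, where $|\partial^\beta p_\pm|\le\delta^{1/3}\jx^{|\beta|+1}$ for $|\beta|\le N$.
\item $P_\pm$ is quasi-periodic with basic frequencies $\Omega_j^\pm/\eps$, $j\in O_\pm$, and
\[
\Big|P_\pm-r_\pm-\delta\Re\sum_{j\in O_\pm}\alpha_j^\pm e^{i\Omega_j^\pm x/\eps}\Big|\le\delta^{4/3}|\alpha^\pm| .
\]
\item $\cF(P_\pm,\mu)=0$ holds if $|l\cdot\Omega^\pm|\ge\delta^{p/2}|l|^{-\tau}$ for all $l\in\Z^{n_\pm}\setminus\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We fix a sign and write $n=n_\pm$ and $k_j=k_j^\pm$. Let $N_1\ge N$ and $p$ be as in Lemma \ref{L:KAM}. The function $r_\pm+\delta u$ solves \eqref{TW} if
\[
\cL_\pm u=-\delta\cA\Psi(u),\qquad\Psi(u):=\delta^{-2}\big(g(r_\pm+\delta u)-g(r_\pm)-\delta q_\pm u\big).
\]
We cut off $\Psi$ outside $|u|\le2n+1$. Then $\Psi(0)=0$, and all derivatives of $\Psi$ in $(u,m,c)$ are uniformly bounded.

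\step{Center manifold}
In view of \eqref{Solution} we consider, for $\zeta\in\C^n$ and with $F:=\cA\Psi(u)$, the system
\begin{equation}\label{Center}
u=\Re\sum_jz_j+\delta\Big(\frac F{c^2}-h*F\Big),\qquad z_j'=ik_jz_j-\frac{2i\delta F}{d'(k_j)},\qquad z(0)=\zeta .
\end{equation}
Put $\nu:=\lambda/(2N_1+2)$. After integrating the equations for $z_j$, this is a fixed point problem for $u$ with Lipschitz constant $\delta\eps^{-C}$ in the norm $\sup e^{-\nu|x|}|u|$. It therefore has a unique solution.

For bounded $\zeta$, the iteration preserves the bounds
\[
\Big|\partial^\beta\Big(u-\Re\sum_j\zeta_je^{ik_jx}\Big)\Big|\le e^{|\beta|\nu|x|},\qquad1\le|\beta|\le N_1+1 .
\]
Indeed, these bounds and the chain rule give $|\partial^\beta F|\le\eps^{-C}e^{|\beta|\nu|x|}$, also for $\beta=0$. The linear operators in \eqref{Center} preserve the weights with $|\beta|\ge1$. Integrating a bounded function, or differentiating these operators in $c$, produces only powers of $\jx$, and in those terms a factor $e^{\nu|x|}$ is spare. The prefactor $\delta$ absorbs $\eps^{-C}$.

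Consequently $\mathbb F(\zeta):=F(0)$ and $\mathbb U(\zeta):=u(0)$ are locally of class $C^{N_1}$ in $(\zeta,m,c)$. The $C^{N_1}$-norms of $\mathbb F$ and of $\delta^{-1}(\mathbb U-\Re\sum_j\zeta_j)$ on bounded sets are at most $\eps^{-C}$. By uniqueness, both functions vanish at $\zeta=0$. They are invariant under $\zeta\mapsto\bar\zeta$, because $(u(-x),\bar z(-x))$ is again a solution. Uniqueness and translation invariance also give $u(x)=\mathbb U(z(x))$ and $F(x)=\mathbb F(z(x))$.

\step{Invariant tori}
In the variable $t=x/\eps$, the function $z$ thus solves \eqref{ODE} with frequencies $\eps k_j$, parameters $(m,c)$, and $f_j=-2i\eps\delta\,\mathbb F/d'(k_j)$. We extend these data by means of cut-offs, leaving them unchanged for $|z_j|\le3$, $|m|\le1$ and $c\in I$. Then we apply Lemma \ref{L:KAM} with $e=\delta\eps^{-C}$. We extend $\alpha^\pm$ by zero to a vector in $\C^n$ and define
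\[
\Omega^\pm:=\Omega(\alpha^\pm,m,c),\qquad P_\pm(x):=r_\pm+\delta\,\mathbb U\big(Z(\rho_{\Omega^\pm x/\eps}\,\alpha^\pm,m,c)\big).
\]
Claim 1 follows from Lemmas \ref{L:Green}, \ref{L:KAM} and \ref{L:Approx}, where we use Cauchy's estimate in $c$ for $q_\pm-Q_\pm$. The function $\mathbb U\circ Z-\Re\sum_jz_j$ vanishes at $z=0$, and both it and $\Omega-\eps k$ are $O(\delta^{1/2}\eps^{-C})$ in $C^N$. This gives 2 and 3. The condition in 4 implies \eqref{Dio}, and the resulting orbit stays in $|z_j|\le2$, where no cut-off is active.
\end{proof}

\subsection{The nonlinear fixed point problem}

We now make the ansatz
\begin{equation}\label{Ansatz}
r=\rt+\delta(w+U),\qquad U:=\sum_\pm\theta_\pm U_\pm,\qquad U_\pm:=\delta^{-1}(P_\pm-\rt_\pm),\qquad\mu=\tilde\mu+\delta m .
\end{equation}
It is not known in advance whether the tails are exact solutions, so we first solve
\begin{equation}\label{Glue}
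\cF(r,\mu)=\sum_\pm\theta_\pm\,\cF(P_\pm,\mu).
\end{equation}

\begin{theorem}[existence of the corrector]\label{T:Fixed}
For small $\eps$ and each interval $I'$ from Corollary \ref{C:Inverse}, equation \eqref{Glue} has for every $c\in I'$ a solution $(w,\alpha,m)$ in the unit ball of $\sV_{\eta_0}$. The functions $\alpha(c)$ and $m(c)$ have norm at most one in $W^{N,\infty}(I')$.
\end{theorem}
\begin{proof}
Put $\Psi(\varrho;u):=\delta^{-2}(g(\varrho+\delta u)-g(\varrho)-\delta g'(\varrho)u)$. This function and its derivatives are bounded on bounded sets, uniformly in $\delta$. After division by $\delta$, equation \eqref{Glue} becomes $\cM_c(w,\alpha,m)+\cN_1+\cN_2=0$ with
\begin{align*}
\cN_1&:=\delta^{-1}\cF(\rt,\tilde\mu)+\sum_\pm\big(\cL(\theta_\pm p_\pm)-\theta_\pm\cL_\pm p_\pm\big)+\delta\Big(\cA\Psi(\rt;U)-\sum_\pm\theta_\pm\cA\Psi(\rt_\pm;U_\pm)\Big),\\
\cN_2&:=\delta\cA\big(\Psi(\rt;U+w)-\Psi(\rt;U)\big).
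\end{align*}
We solve this by finding a fixed point of $(w,\alpha,m)\mapsto-\cS_c(\cN_1+\cN_2)$.

\step{Estimates}
The term $\cN_1$ does not depend on $w$. For $\pm x\ge3$, its second and third summands carry a factor $q-q_\pm$ or $\rt-\rt_\pm$. Lemmas \ref{L:Approx} and \ref{L:Tails} therefore give
\[
|\partial^\beta\cN_1|\le\delta^{1/4}\jx^Ce^{-\lambda|x|},\qquad|\beta|\le N .
\]
The term $\cN_2$ has the form $\delta\cA\big(w\,\Psi_1(\rt,U,w)\big)$ with $\Psi_1$ smooth. Here $U$ is bounded and $|\partial^\beta U|\le\eps^{-C}\jx^{|\beta|+1}$.

\step{An invariant set}
Let $\mathsf B$ be the set of $C^N$-families $I'\to\sV_{\eta_{N+1}}$ with $\|\partial_c^i(w,\alpha,m)\|_{\sV_{\eta_i}}\le1$ for $0\le i\le N$. Take such a family and differentiate $\cN_2$ $i$ times in $c$. Every term contains a factor $\partial_c^{i'}w$ with $i'\le i$. If $i'=i$, no power of $\jx$ occurs. Otherwise the powers of $\jx$ are absorbed because $\eta_{i'}>\eta_i$. Hence
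\[
\|\partial_c^i(\cN_1+\cN_2)\|_{\sY_{\eta_i}}\le\delta^{1/5},\qquad0\le i\le N,
\]
and by Corollary \ref{C:Inverse} the fixed point map sends $\mathsf B$ into itself.

\step{Contraction}
On the unit ball of $\sV_{\eta_0}$, the derivative of $\cN_2$ with respect to $(\alpha,m)$ is at most $\delta\eps^{-C}\jx^2e^{-\eta_0|x|}$, and the derivative with respect to $w$ has norm at most $C\delta$. On this ball the map is therefore a contraction in the weaker norm of $\sV_{\eta_1}$, uniformly in $c$. The ball is complete in that norm. The iterates starting from zero stay in $\mathsf B$ and converge uniformly in $c$ to a fixed point, which inherits the asserted bounds.
\end{proof}

\begin{lemma}[admissible speeds]\label{L:Measure}
The solutions from Theorem \ref{T:Fixed} satisfy \eqref{TW} and the condition in Lemma \ref{L:Tails}.4 for all $c$ in a closed set $I_\eps$ with $|I\setminus I_\eps|\le\eps^{-C}\delta^{p/(2N)}$. If $n_-=n_+=1$, then $I_\eps=I$.
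\end{lemma}
\begin{proof}
By \eqref{Glue} we only need to ensure that condition for both signs. Along the family on $I'$, the functions $c\mapsto\Omega^\pm(\alpha(c),m(c),c)$ are $O(\eps)$-close to $\kappa^\pm$ in $W^{N,\infty}$. By Lemma \ref{L:Nondeg} and $|I'|\le\eps$, for each $l\ne0$ there is $i<N$ with $|\partial_c^i(l\cdot\Omega^\pm)|\ge\beta|l|/2$ on all of $I'$. If $i=0$, no speed is excluded.

For $i\ge1$ we use the elementary estimate that $|\varphi^{(i)}|\ge b$ on an interval implies $|\{|\varphi|\le t\}|\le C_i(t/b)^{1/i}$, see \cite{Pya69}. The speeds excluded by $l$ thus have measure at most $C(\delta^{p/2}|l|^{-\tau})^{1/N}$. By the choice of $\tau$ these bounds are summable over $l$, and there are at most $\eps^{-C}$ intervals $I'$. For $n_\pm=1$ the condition always holds.
\end{proof}

\subsection{The kinetic relation}

\begin{lemma}[energy balance]\label{L:Kinetic}
The waves from Lemma \ref{L:Measure} satisfy \eqref{Kinetic} with $A^\pm:=\delta\alpha^\pm$.
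\end{lemma}
\begin{proof}
\step{A first integral}
For an even and compactly supported probability measure $\varrho$ let
\[
\cQ_\varrho[f](x):=\frac12f(x)\,(\varrho*f)(x)+\frac12\int\!\!\int_{x-y}^xf'(z)f(z+y)\,dz\,\varrho(dy).
\]
Then $\cQ_\varrho[f]'=f'\,(\varrho*f)$. Equation \eqref{TW} reads $c^2r+\mu=\cA\sigma$ with $\sigma=g(r)-K\cJ r$. Multiplying by $\sigma'$, we find that
\[
\cI[r]:=\cQ_\cA[\sigma]-\sigma(\mu+c^2r)+c^2\Big(\Phi(r)+\frac K2r^2-K\cQ_\cJ[r]\Big)
\]
does not depend on $x$. By \eqref{Ansatz}, $r-P_\pm\to0$ as $x\to\pm\infty$, and by \eqref{TW} the same holds for the derivative. Hence $\cI[P_-]=\cI[r]=\cI[P_+]$. For constant solutions we have $\cI[r_\pm]=c^2\Phi(r_\pm)-\Phi'(r_\pm)^2/2$. Since $\Phi'(r_+)-\Phi'(r_-)=c^2(r_+-r_-)$, it follows that
\begin{equation}\label{Balance}
c^2G=\cI[r_+]-\cI[r_-]=\big(\cI[P_-]-\cI[r_-]\big)-\big(\cI[P_+]-\cI[r_+]\big).
\end{equation}

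\step{Averaging}
Fix a sign, write $P=P_\pm$, and let $\sigma$ be the corresponding stress. We denote mean values by $\langle\cdot\rangle$ and Fourier coefficients by $f_k$. For quasi-periodic $f$ one computes
\[
\langle\cQ_\varrho[f]\rangle=\tfrac12\langle f\,(\varrho*f)\rangle-\tfrac12\sum_kk\,\hat\varrho'(k)\,|f_k|^2 .
\]
Using $c^2P_k=a(\eps k)\sigma_k$ for $k\ne0$, we get $\cI[P]=S(P,\sigma)+\sum_k\Lambda(k)|\sigma_k|^2$, where
\begin{align*}
S(P,\sigma)&:=\Big\langle\tfrac12\sigma\cA\sigma-\sigma(\mu+c^2P)+c^2\Phi(P)+\tfrac12c^2K\,P(P-\cJ P)\Big\rangle,\\
\Lambda(k)&:=-\tfrac12\eps k\,a'(\eps k)+\frac K{2c^2}\,a(\eps k)^2\,k\hat J_\eps'(k).
\end{align*}
Both $(P,\sigma)$ and the constant solution are critical points of $S$. The trapezoidal rule along the segment between them gives $S(P,\sigma)-\cI[r_\pm]=O(|A^\pm|^3)$.

By Lemmas \ref{L:Kac} and \ref{L:Tails}, we have uniformly in $x$
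\[
\sigma=\Phi'(r_\pm)+Q_\pm\Re\sum_{j\in O_\pm}A_j^\pm e^{i\Omega_j^\pm x/\eps}+O(\eps|A^\pm|).
\]
At the two frequencies with $\eps|k|=\Omega_j^\pm$ we have $\Lambda(k)=-\frac12\kappa_j^\pm a'(\kappa_j^\pm)+O(\eps)$. All other frequencies contribute $O(\eps|A^\pm|^2)$, by Bessel's inequality, $\Lambda(0)=0$ and $|\Lambda|\le C/\eps$. With \eqref{Resonance} we conclude
\[
\cI[P_\pm]-\cI[r_\pm]=-\frac{c^2Q_\pm}4\sum_{j\in O_\pm}\frac{\kappa_j^\pm a'(\kappa_j^\pm)}{a(\kappa_j^\pm)}\,|A_j^\pm|^2+O(\eps|A^\pm|^2).
\]
We insert this into \eqref{Balance} and use $\kappa a'(\kappa)/a(\kappa)=\kappa\cot(\kappa/2)-2$. By the definition of $O_\pm$, every coefficient in the resulting sum is positive and bounded away from zero. This proves \eqref{Kinetic}.
\end{proof}

\begin{corollary}[conclusion of the proof]\label{C:Summary}
The main result holds. Moreover, for almost every $c\in(0,c_*)$ there is $M_0$ such that the chain with $\eps=1/M$ has such a phase boundary of speed $c$ for every integer $M\ge M_0$.
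\end{corollary}
\begin{proof}
For $c\in I_\eps$, Lemmas \ref{L:Reform} and \ref{L:Measure} show that \eqref{Ansatz} is a smooth traveling wave. Property 1 follows from Lemma \ref{L:Approx}. For $\pm x\ge1$ we have $r-P_\pm=\rt-\rt_\pm+\delta w$, so Lemma \ref{L:Tails} gives property 2 with $\eta=\eta_0$ and $\gamma$ a small multiple of $\gamma_0$. Property 3 is Lemma \ref{L:Kinetic}. If $c^2>a_1Q_\pm$, then $n_\pm=1$, $O_-=\{1\}$ and $O_+=\emptyset$, which gives the final claim of the main result.

The non-exceptional speeds are a countable union of compact intervals. As $\sum_Me^{-\gamma M}<\infty$, the second assertion follows from the Borel--Cantelli lemma.
\end{proof}

Several questions are left open. Formula \eqref{Kinetic} shows that the driving force vanishes exactly when the wave does not radiate, but we have proved only an upper bound for the amplitudes $A^\pm$. Their precise asymptotics should be governed by the complex singularities of $R_c$. We have not studied uniqueness or dynamical stability, and we do not know what happens at the excluded speeds. Finally, the method needs an interface that is wide compared to the lattice spacing, so general double-well potentials with short-range interactions call for different ideas.

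\section*{List of symbols}
\begin{tabular}{lll}
$R_\pm$, $\mu_M$, $Q_\pm$ & equal-area states, intercept, short-wave stiffness & \S1.1\\
$\kappa_j^\pm$, $O_\pm$ & resonant wave numbers, outgoing modes & \eqref{Resonance}\\
$\cA$, $\cJ$, $\cT$, $\cF$ & convolution operators, traveling wave operator & \eqref{TW}\\
$R$, $q_0$, $\cL_0$ & limit front and its linearization & Lemma \ref{L:Limit}\\
$\rt$, $\tilde\mu$, $\delta$ & approximate front, size of the corrector & Lemma \ref{L:Approx}\\
$\cL$, $\cB$ & linearization and its damped adjoint & \S3.2\\
$\cM_c$, $\cS_c$ & linear gluing operator and its right inverse & Corollary \ref{C:Inverse}\\
$P_\pm$, $\Omega^\pm$ & tails and their wave numbers & Lemma \ref{L:Tails}
\end{tabular}

\end{document}
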